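\documentclass[11pt]{amsart}
\usepackage[left=3cm, top=3cm, bottom=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second-order operators and Dubrovin-Novikov brackets]{Second-order operators and multidimensional Dubrovin-Novikov brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian structures, Novikov algebras}

\begin{abstract}
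Strachan obtained examples of linear multi-dimensional Dubrovin-Novikov brackets from derivations of a commutative, associative algebra. We replace the derivations by differential operators of second order. The resulting construction is strictly larger, and it has a converse for any number of dimensions and components. It yields every homogeneous linear bracket with an invertible left multiplication and, apart from two exceptional values of a trace, every one that has a non-degenerate summand with a right identity. The brackets with a right identity and a single Jordan block are listed explicitly. We also prove a structure theorem for arbitrary linear brackets, and show that simple algebras come in continuous families in dimension two and above.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Dubrovin-Novikov bracket \cite{DN} for $N$ fields $u^i$ depending on $D$ variables $X^\alpha$ is a Poisson bracket
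\begin{equation}\label{bracket}
\{I,J\}=\sum_{\alpha=1}^D\int\frac{\delta I}{\delta u^i}\left(g^{ij\alpha}({\bf u})\frac{\partial}{\partial X^\alpha}+b^{ij\alpha}_k({\bf u})\,u^k_{X^\alpha}\right)\frac{\delta J}{\delta u^j}\,d^DX\,.
\end{equation}
It is \emph{linear} if the $b^{ij\alpha}_k$ are constant. Every non-degenerate bracket is linear in suitable coordinates \cite{DN,M}. A linear bracket defines $D$ compatible Novikov products $e^i\circ_\alpha e^j=b^{ij\alpha}_ke^k$, and the description of such families of products is a long-standing problem \cite{M2}. The known results are of three kinds.

\begin{itemize}
\item There are classifications for few components \cite{M,FLS,Sav,Sz}. Non-degenerate brackets are classified for all $N$ when the spectrum is simple \cite{M2} and, for $D=2$, when each eigenvalue has one Jordan block \cite{FLS}.
\item There are structure theories for $D=1$ \cite{Z}, for the quadratic Novikov algebras that govern the non-degenerate case $D=2$ \cite{DH}, and for Lie conformal algebras in several variables \cite{BDK} (see also \cite{H}).
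\item For arbitrary $D$ and $N$ there is Strachan's construction \cite{S}, which extends those of \cite{GD,Fil}. It starts from a commutative, associative algebra with derivations $\delta_\alpha$ and elements $v_\alpha$ such that
\begin{equation}\label{Scond}
[\delta_\alpha,\delta_\beta]=v_\alpha\delta_\beta-v_\beta\delta_\alpha\,,\qquad \delta_\alpha v_\beta=\delta_\beta v_\alpha\,,
\end{equation}
and sets $a\circ_\alpha b=v_\alpha ab+a\,\delta_\alpha b$. Products of the form $a\,\delta_\alpha b$ have since been studied under the name of multi-Novikov algebras \cite{BD,WGZ}.
\end{itemize}

Strachan's result gives a sufficient condition only. Here we enlarge the construction so that it becomes necessary and sufficient. All algebras are complex, and they are finite-dimensional unless stated otherwise. A linear bracket is \emph{homogeneous} if its metrics have no constant term. An operator $\psi$ on a commutative algebra has \emph{order at most $k$} if $[\ldots[\psi,a_0],\ldots,a_k]=0$ for all multiplication operators $a_0,\ldots,a_k$.

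\begin{theoremA}
Let $\A$ be a unital commutative, associative algebra with a derivation $\delta$, and put $E=1+\delta$. The homogeneous linear brackets with $a\circ_1b=a\,Eb$ are exactly those with
\begin{equation}\label{product}
a\circ_\beta b=v_\beta\,a\,Eb+(\phi_\beta a)\,Eb+a\,E\phi_\beta b-\phi_\beta(a\,Eb)\,,\qquad\beta=2,\ldots,D\,,
\end{equation}
where $v_\beta\in\A$ and $\phi_\beta\in{\rm End}(\A)$ satisfy the following conditions for $2\le\beta,\gamma\le D$:
\begin{itemize}
\item[(i)] $\delta v_\beta=0$, $\phi_\beta1=0$ and $[\delta,\phi_\beta]=\phi_\beta$;
\item[(ii)] $[E\phi_\beta,x]$ has order at most one for every $x\in E\A$;
\item[(iii)] the operators $P_\beta=v_\beta E+\phi_\beta$ satisfy
\[
(P_\beta a)\circ_\gamma b+a\circ_\gamma(P_\beta b)-P_\beta(a\circ_\gamma b)=(v_\gamma a)\circ_\beta b\,.
\]
\end{itemize}
The bracket determines the $v_\beta$ and $\phi_\beta$. If $E\A$ generates $\A$, then {\rm(ii)} says that $E\phi_\beta$ has order at most two.
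\end{theoremA}

Strachan's products are those for which the $\phi_\beta$ are derivations, and (iii) then reduces to \eqref{Scond}. The second theorem shows that the form assumed for $\circ_1$ follows from intrinsic conditions. We write $L_ab=a\circ b=R_ba$.

\begin{theoremB}
A Novikov algebra $(\A,\circ)$ has the form $a\circ b=a\,Eb$ of Theorem A in each of the following cases:
\begin{itemize}
\item[(a)] some left multiplication is invertible;
\item[(b)] there is a right identity, and the right multiplications have a cyclic vector;
\item[(c)] there is a right identity $e$, the homogeneous metric is non-degenerate, and on each indecomposable direct summand the mean eigenvalue of $L_e$ is neither $-\frac12$ nor $-1$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, $E\A$ generates $\A$. In case {\rm(c)}, $\A$ is a Frobenius algebra.
\end{theoremB}

Condition (a) is Zariski open and allows degenerate metrics. Apart from the two excluded values, (c) is the setting of \cite[\S5]{S} and \cite{Str}. No assumption is made on $\circ_2,\ldots,\circ_D$.

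Theorem A is proved in Section 4, which also gives a non-degenerate bracket that no change of variables brings to Strachan's form. Theorem B is proved in Section 5 and leads to an explicit list, for all $N$ and $D$, in the case of a single Jordan block. Section 6 treats linear brackets that need not have a right identity.

\section{Multidimensional Dubrovin-Novikov brackets}

The $D$ summands of \eqref{bracket} are one-dimensional Poisson brackets \cite{M,M2}, and a linear change of the $X^\alpha$ replaces them by linear combinations. Call the bracket \emph{non-degenerate} if some combination of its metrics is non-degenerate. We may take this combination to be $g^1$. Two invariants will be used to tell such brackets apart.

The first is the family of affinors $J_\beta$, defined on covectors by $g^\beta(a,b)=g^1(J_\beta a,b)$. Whether they commute does not depend on the coordinates $u^i$. Nor does it depend on the choice of the $X^\alpha$, since the affinors for one choice are rational functions of those for another. The second is the obstruction tensor.

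\begin{thm}[\cite{DN}, {\cite[\S3]{M2}}]\label{obstruction}
If $g^1$ is non-degenerate, then $T^{ijk\beta}=g^{ks\beta}b^{ij1}_s-g^{is1}b^{kj\beta}_s$ is a tensor for each $\beta$. The bracket can be reduced locally to constant form if and only if all these tensors vanish.
\end{thm}

\noindent In \cite{M2} all the metrics are taken to be non-degenerate. This is arranged by adding multiples of the first summand to the others, which does not alter $T$.

\section{Linear metrics}

Let $\A$ be the span of the $e^i$, and regard ${\bf u}$ as an element $u\in\A^*$. The metrics of a linear bracket are
\[
g^\alpha_u(a,b)=u(a\circ_\alpha b+b\circ_\alpha a)+\langle a,b\rangle_\alpha\,,
\]
where the $\langle\,,\rangle_\alpha$ are constant symmetric forms. For $p\in\CC^D$ write $\circ_p=\sum p_\alpha\circ_\alpha$, with multiplication operators $L^p_a$ and $R^p_a$. Up to sign, the homogeneous part of \eqref{bracket} is the Lie-Poisson bracket of
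\[
[a\,e^{p\cdot X},b\,e^{q\cdot X}]=(a\circ_pb-b\circ_qa)\,e^{(p+q)\cdot X}\,.
\]
Expanding the Jacobi identity in the wave vectors gives two kinds of coefficient:
\begin{align*}
C_{\alpha\beta}(a,b,c)&=(a\circ_\alpha b)\circ_\beta c+(a\circ_\beta b)\circ_\alpha c-(a\circ_\alpha c)\circ_\beta b-(a\circ_\beta c)\circ_\alpha b\,,\\
M_{\alpha\beta}(a,b,c)&=(a\circ_\alpha b)\circ_\beta c-a\circ_\alpha(b\circ_\beta c)-(b\circ_\beta a)\circ_\alpha c+b\circ_\beta(a\circ_\alpha c)\,.
\end{align*}

\begin{defn}
A \emph{$\B$-algebra} is a vector space with products $\circ_1,\ldots,\circ_D$ such that $C_{\alpha\beta}=M_{\alpha\beta}=0$ for all $\alpha,\beta$.
\end{defn}

This is the definition of \cite{S}, implicit in \cite{M}, with the inner products set to zero. Thus $\B$-algebras are the same as homogeneous linear brackets. For $D=1$ they are the Novikov algebras \cite{GD,BN}, and the homogeneous metric of a Novikov algebra satisfies
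\begin{equation}\label{qF}
g_u(a\circ b,c)=g_u(a,c\circ b)\,.
\end{equation}
Note that $M_{\beta\alpha}(b,a,c)=-M_{\alpha\beta}(a,b,c)$. In operator form the axioms are
\begin{equation}\label{ops}
[R^p_a,R^p_c]=0\,,\qquad[L^q_a,R^p_c]=R^p_{a\circ_qc}-R^q_cR^p_a\,.
\end{equation}

For a linear operator $P$ and a multilinear map $\mu$ put
\[
(\LL_P\mu)(a_1,\ldots,a_k)=\sum_i\mu(a_1,\ldots,Pa_i,\ldots,a_k)-P\mu(a_1,\ldots,a_k)\,.
\]
Producing compatible structures by such a Lie derivative is a familiar idea: see \cite{M3} for one-dimensional brackets and \cite{PY}, which follows Vinberg, for algebras. A right identity forces every $\B$-algebra to arise in this way.

\begin{prop}\label{reduction}
Let $\circ=\circ_1$ be a Novikov product with a right identity $e$, and let $\circ_2,\ldots,\circ_D$ be bilinear products. Put $P_\beta a=e\circ_\beta a$ and $V_\beta a=a\circ_\beta e$. The products form a $\B$-algebra if and only if, for all $\beta,\gamma\ge2$,
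\begin{itemize}
\item[(a)] $\circ_\beta=\LL_{P_\beta}\circ$;
\item[(b)] $M_{1\beta}=0$;
\item[(c)] $(\LL_{P_\beta}\circ_\gamma)(a,b)=(V_\gamma a)\circ_\beta b$.
\end{itemize}
\end{prop}

\begin{proof}
We have $M_{\beta\gamma}(e,a,b)=(\LL_{P_\beta}\circ_\gamma)(a,b)-(V_\gamma a)\circ_\beta b$, and $V_1=1$. So the conditions are necessary.

Now assume them. The operation $\LL_P$ obeys the Leibniz rule for the substitution of one multilinear map into another. Applying $\LL_{P_\gamma}$ to $C_{11}=0$ therefore gives $C_{1\gamma}=0$. The identities $C_{1\gamma}(a,b,e)=0$ and $M_{1\gamma}(a,b,e)=0$ read
\begin{equation}\label{centroid}
V_\gamma(a\circ b)=(V_\gamma a)\circ b=a\circ(V_\gamma b)\,.
\end{equation}
Next apply $\LL_{P_\beta}$ to $C_{1\gamma}=0$ and $M_{1\gamma}=0$. By (a), (c) and \eqref{centroid}, the results are
\[
C_{\beta\gamma}(a,b,c)+C_{1\beta}(V_\gamma a,b,c)=0\,,\qquad M_{\beta\gamma}(a,b,c)+M_{1\beta}(a,V_\gamma b,c)=0\,.
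\]
Hence $C_{\beta\gamma}=M_{\beta\gamma}=0$.
\end{proof}

Away from two resonances, nothing is lost by treating only homogeneous brackets.

\begin{lem}\label{shift}
Consider a linear bracket in which $\circ_1$ has a right identity $e$. Put $E=L^1_e$ and $\delta=E-1$. If no sum of two eigenvalues of $\delta$, equal or distinct, is $-2$ or $-3$, then a constant shift of ${\bf u}$ makes the bracket homogeneous.
\end{lem}

\begin{proof}
The forms $\langle\,,\rangle_\alpha$ define a $2$-cocycle on the Lie algebra above. For wave vectors $p,q,-p-q$, the coefficient of $p_\alpha q_\beta$ in the cocycle condition gives
\[
\langle b\circ_\beta c+c\circ_\beta b,a\rangle_\alpha+\langle b\circ_\beta a,c\rangle_\alpha=\langle a\circ_\alpha b,c\rangle_\beta+\langle a\circ_\alpha c+c\circ_\alpha a,b\rangle_\beta\,.
\]
A shift by $u_0$ adds $u_0((\delta+2)b)$ to $\langle b,e\rangle_1$. Since $\delta e=0$, the hypothesis makes $\delta+2$ invertible, so we may assume that $\langle\,\cdot\,,e\rangle_1=0$. With $a=e$ and $\alpha=1$ the condition becomes
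\[
\langle V_\beta b,c\rangle_1=\langle\delta b,c\rangle_\beta+\langle b,\delta c\rangle_\beta+3\langle b,c\rangle_\beta\,.
\]
The case $\beta=1$ gives $\langle\,,\rangle_1=0$, and the other cases then give $\langle\,,\rangle_\beta=0$.
\end{proof}

\section{A construction}

Let $\A$, $\delta$ and $E$ be as in Theorem A. The product $a\circ b=a\,Eb$ is a Novikov product \cite{Fil} with right identity $1$. Proposition \ref{reduction} therefore applies, and the main task is to solve its linear condition (b).

\begin{proof}[Proof of Theorem A]
Fix $\beta$ and omit it from $P$, $v$ and $\phi$. Condition (a) of Proposition \ref{reduction} says that
\[
a\circ_\beta b=(Pa)\,Eb+a\,EPb-P(a\,Eb)\,.
\]
Put $v=P1$. Setting $a=1$ gives $P=vE+[\delta,P]$, and evaluating this on $1$ gives $\delta v=0$. So $v$ and $\phi=P-vE$ satisfy (i). Since $(\LL_{vE}\circ)(a,b)=v\,a\,Eb$, the product is \eqref{product}.

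Conversely, let $v$ and $\phi$ satisfy (i), and put $P=vE+\phi$. Then \eqref{product} equals $\LL_P\circ$, and it gives $1\circ_\beta b=Pb$ and $a\circ_\beta1=va$. Thus (a) is equivalent to \eqref{product} together with (i), the data are unique, and (c) is (iii).

It remains to identify (b) with (ii). The term $v\,a\,Eb$ contributes $vM_{11}=0$ to $M_{1\beta}$, so we may take $v=0$. Put $\psi=E\phi$. By (i), $\psi=\phi(\delta+2)$ and $\delta\psi=\psi E$. In particular
\begin{equation}\label{sym}
\phi(a\,Eb+b\,Ea)=\psi(ab)\,.
\end{equation}
With $x=Ec$, the four terms of $M_{1\beta}(a,b,c)$ are
\begin{align*}
(a\circ b)\circ_\beta c&=x\,\phi(a\,Eb)+a\,(Eb)\,\psi c-\phi(ax\,Eb)\,,\\
-a\circ(b\circ_\beta c)&=-a\left\{x\,\psi b+(\phi b)\,\delta x+(Eb)\,\psi c+b\,\psi x-\psi(bx)\right\},\\
-(b\circ_\beta a)\circ c&=-x\left\{(\phi b)\,Ea+b\,\psi a-\phi(b\,Ea)\right\},\\
b\circ_\beta(a\circ c)&=(\phi b)\,E(ax)+b\,\psi(ax)-\phi(b\,E(ax))\,.
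\end{align*}
The terms in $\psi c$ cancel. So do those in $\phi b$, because $E(ax)=x\,Ea+a\,\delta x$. Applying \eqref{sym} to the pairs $(a,b)$ and $(ax,b)$ leaves
\begin{align*}
M_{1\beta}(a,b,c)&=-\psi(abx)+a\,\psi(bx)+b\,\psi(ax)+x\,\psi(ab)-ab\,\psi x-ax\,\psi b-bx\,\psi a\\
&=-[[[\psi,x],a],b](1)\,.
\end{align*}
An operator $Q$ satisfies $[[Q,a],b](1)=0$ for all $a,b$ exactly when $Q-Q(1)$ is a derivation, that is, when $Q$ has order at most one. Hence (b) is equivalent to (ii). Finally, the elements $x$ for which $[\psi,x]$ has order at most one form a subalgebra, since $[\psi,xy]=[\psi,x]y+x[\psi,y]$. This gives the last assertion.
\end{proof}

Neither this proof nor that of Proposition \ref{reduction} uses finite dimension. If $\ker\delta=\CC$, the $v_\beta$ are scalars and a linear change of the $X^\alpha$ removes them. Condition (iii) then says that each $\phi_\beta$ is a derivation of each of $\circ_2,\ldots,\circ_D$.

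\begin{cor}\label{compare}
Suppose that $E\A$ generates $\A$. For a bracket in Theorem A the following are equivalent:
\begin{itemize}
\item[(a)] every $\phi_\beta$ is a derivation of $\A$;
\item[(b)] the products come from Strachan's construction, for some commutative algebra;
\item[(c)] all the operators $R^\alpha_a$ commute.
\end{itemize}
\end{cor}

\begin{proof}
With $\Phi_\beta(a,x)=\phi_\beta(ax)-a\,\phi_\beta x-x\,\phi_\beta a$, formula \eqref{product} reads
\[
a\circ_\beta b=a\,P_\beta b-\Phi_\beta(a,Eb)\,.
\]
Under (a), $P_\beta=\delta_\beta+v_\beta$ with the derivation $\delta_\beta=v_\beta\delta+\phi_\beta$, and (iii) becomes $[P_\beta,P_\gamma]=v_\beta P_\gamma-v_\gamma P_\beta$. Together with (i) this is \eqref{Scond}, where $\delta_1=\delta$ and $v_1=1$. So (a) implies (b), which clearly implies (c). Under (c), $R^\beta_b$ commutes with $E\A$ and hence with $\A$, so it is multiplication by $R^\beta_b1=P_\beta b$. Thus $\Phi_\beta(\,\cdot\,,x)=0$ for $x$ in a generating set, and therefore for all $x$.
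\end{proof}

Strachan's algebras without a right identity also follow from Theorem A. Given data satisfying \eqref{Scond}, adjoin a unit and pass to $\A[t,t^{-1}]$ with $\delta=t\partial_t$. By \eqref{Scond}, the derivations $\phi_\alpha=t(\delta_\alpha-v_\alpha t\partial_t)$ commute, so the products $a\,\phi_\alpha b$ form a $\B$-algebra. On $\A t^{-1}$ they restrict to Strachan's products.

For graded algebras of small top degree, only linear algebra remains.

\begin{cor}\label{graded}
Let $\A=\A_0\oplus\cdots\oplus\A_n$ be graded with $\A_0=\CC$. Let $m\ge n/2$ be a positive integer, and let $\delta=k/m$ on $\A_k$. Up to adding multiples of $\circ_1$, the brackets in Theorem A are given by
\[
a\circ_\beta b=a\,\psi_\beta b+\frac{j+m}{i+2m}\,b\,\psi_\beta a-\frac{j+m}{i+j+2m}\,\psi_\beta(ab)\,,\qquad a\in\A_i\,,\ b\in\A_j\,,
\]
where the $\psi_\beta$ are arbitrary operators of order at most two and degree $m$ with $\psi_\beta1=0$.
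\end{cor}

\begin{proof}
Take $v_\beta=0$ and $\phi_\beta=E^{-1}\psi_\beta$. The map $\LL_{\phi_\beta}\circ_\gamma$ raises degrees by $2m\ge n$ and vanishes on $(1,1)$, so (iii) holds automatically.
\end{proof}

\begin{cor}\label{constant}
A bracket in Theorem A with $g^1$ non-degenerate can be reduced to constant form if and only if every $\phi_\beta$ is zero.
\end{cor}

\begin{proof}
The tensor of Theorem \ref{obstruction} is $T^\beta(a,b,c)=g^\beta(c,a\circ b)-g^1(a,c\circ_\beta b)$. If $\phi_\beta=0$, then $g^\beta(a,b)=g^1(v_\beta a,b)$ and $T^\beta=0$ by \eqref{qF}. In general
\[
T^\beta(1,b,1)=u\big(\phi_\beta Eb-(E+1)\phi_\beta b\big)=-2u(\phi_\beta b)\,.\qedhere
\]
\end{proof}

\begin{example}\label{W}
The Lie algebra of vector fields corresponds to the $\B$-algebra $W=\CC^D$ with $a\circ_\alpha b=b^\alpha a$. It is given by Theorem A with $\A=\CC\oplus\mm$, where $\mm=\{a:a^1=0\}$, $\mm^2=0$ and $\delta=-1$ on $\mm$. Here $v_\beta=0$ and $\phi_\beta a=a^\beta\cdot1$, which is not a derivation of $\A$.
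\end{example}

The next example shows that the construction gives new brackets even when non-linear changes of variable are allowed.

\begin{example}\label{seven}
Let $\A$ have basis $1,x_2,x_3,w,y_2,y_3,s$, on which $\delta$ has the eigenvalues $0,1,1,2,3,3,4$. Let the only non-zero products in the maximal ideal $\mm$ be
\[
x_2y_2=x_3y_3=w^2=s\,.
\]
For $\beta=2,3$ put $v_\beta=0$ and $\phi_\beta w=y_\beta$, and let $\phi_\beta$ kill the other basis vectors. The operator $E\phi_\beta$ kills $1$ and $\mm^2$ and preserves $\mm$. Since $\mm^3=0$, it has order at most two. The non-zero products \eqref{product} are
\[
1\circ_\beta w=y_\beta\,,\qquad w\circ_\beta x_\beta=2s\,,\qquad x_\beta\circ_\beta w=4s\,,
\]
and each term in (iii) vanishes. We obtain a bracket with $D=3$ and $N=7$.

Let $u$ be the coefficient of $s$. Then $g^1_u(a,b)=6u(ab)$ is non-degenerate, and $J_\beta$ maps $x_\beta\mapsto w\mapsto y_\beta$ and kills the other basis vectors. Hence $[J_2,J_3]x_3=y_2$, and the affinors fail to commute at generic points.

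In Strachan's construction, on the other hand, $g^\alpha(a,b)=\theta_\alpha(ab)$ with $\theta_\alpha(a)=u(\delta_\alpha a+2v_\alpha a)$. If $g^1$ is non-degenerate, then $\theta_\beta=g^1(c_\beta,\cdot\,)$ for some $c_\beta$, and $J_\beta$ is multiplication by $c_\beta$. These affinors commute. So no change of the $u^i$ and linear change of the $X^\alpha$ takes the present bracket to one of Strachan's. By Corollary \ref{constant} it cannot be made constant either.
\end{example}

\section{Completeness of the construction}

The commutative algebra in Theorem B will be built from the right multiplications. This device, and the grading by eigenvalues of $L_e$, come from the theory of simple Novikov algebras \cite{O,PZ}. Parts (a) and (b) are short applications of it, and most of the work lies in (c).

\begin{proof}[Proof of Theorem B]
Let $\RR$ be the unital commutative algebra generated by the $R_a$. By \eqref{ops}, each $[L_a,\cdot\,]$ is a derivation of $\RR$. It therefore kills idempotents and takes values in the radical. Also $L_{a\circ c}=R_cL_a$, and induction on the length of a monomial $k\in\RR$ gives
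\begin{equation}\label{LR}
L_{ka}=kL_a\,,\qquad R_{ka}=kR_a+[L_a,k]\qquad(k\in\RR)\,.
\end{equation}
When there is a right identity $e$, put $E=L_e$ and $\delta=E-1$. Then $\delta e=0$ and $R_be=Eb$. The identity $M_{11}(e,a,b)=0$ says that $\delta$ is a derivation of $\circ$.

\medskip
(a) If $L_a$ is invertible, then $\RR a=\A$. Choose $e$ with $a\circ e=a$. Then $R_e-1$ kills the cyclic vector $a$, so $R_e=1$ and (b) applies.

\medskip
(b) Let $a$ be cyclic and write $e=ka$. Then $1=R_e=kR_a+[L_a,k]$, so $k$ is invertible and $e$ is cyclic. Transport the product of $\RR$ to $\A$ by the bijection $k\mapsto ke$. Then $R_b$ corresponds to $Eb$, and the derivation $[\delta,\cdot\,]$ corresponds to $\delta$. Hence $a\circ b=a\,Eb$, and $E\A$ generates $\A$.

\medskip
(c) Each direct summand inherits a right identity and a non-degenerate metric, so we may assume that $\A$ is indecomposable. Idempotents of $\RR$ commute with all $L_a$ and $R_a$, so $\RR$ is local, with maximal ideal $\mm$. Grade $\A=\bigoplus\A_\lambda$ by the generalized eigenspaces of $\delta$, and call $\lambda$ the weight. Put $\A'=\RR e$. Since $E\A\subset\A'$,
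\begin{equation}\label{good}
\A_\lambda\subset\A'\qquad\text{for }\lambda\ne-1\,.
\end{equation}

\emph{Step 1: a homogeneous non-degenerate form.} The commutator Lie algebra of a Novikov algebra is solvable, and $c\mapsto L_c$ and $c\mapsto L_c+R_c$ are representations of it (see \cite[\S2]{Str}; solvability rests on \cite{Z}). By Lie's theorem there are a vector $\ell\ne0$ and a linear form $\omega$ with $(L_c+R_c)\ell=\omega(c)\ell$. Then $g_u(c,\ell)=\omega(c)u(\ell)$, so $\omega\ne0$.

Both $\omega$ and $c\mapsto\tr L_c$ vanish on $\delta\A=[e,\A]$. They also vanish on $\mm e$. Indeed, $E$ preserves each $\mm^j\A$, so for $k\in\mm$ the operators $L_{ke}=kE$ and $L_{ke}+R_{ke}=(E+1)k$ are nilpotent. As $\A=\CC e+\mm e+\delta\A$, we get $\omega(e)\ne0$ and $\tr L_c=r\,\omega(c)$ for a constant $r$.

By \eqref{qF}, the derivative of $g_u(a,b)$ in the direction $g_u(c,\cdot\,)\in\A^*$ is
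\[
g_u(c,a\circ b+b\circ a)=g_u(L_ca,b)+g_u(a,L_cb)\,.
\]
So in this direction $\log\det g_u$ has derivative $2r\,\omega(c)$, while $\log u(\ell)$ has derivative $\omega(c)$. These directions span $\A^*$ wherever $g_u$ is non-degenerate. Hence $\det g_u$ is a non-zero multiple of $u(\ell)^{2r}$, and comparing degrees gives $2r=N$.

It follows that $\omega(e)$ is twice the mean eigenvalue of $L_e$. Thus $\ell$ has weight $\sigma=\omega(e)-2$, and
\[
\sigma\notin\{-2,-3,-4\}\,.
\]
Choose $u$ with $u(\ell)=1$ that vanishes on $\A_\lambda$ for $\lambda\ne\sigma$. Then $g=g_u$ is non-degenerate and pairs $\A_\lambda$ with $\A_{\sigma-\lambda}$. All elements of $\RR$ are self-adjoint for $g$.

\emph{Step 2: the product.} Suppose that $k\in\RR$ and $ke=0$. Then $k$ kills $\A'$. By \eqref{LR}, $k+[\delta,k]=0$, so $k$ lowers weights by one. By \eqref{good} and self-adjointness, $g(ka,b)$ can be non-zero for homogeneous $a,b$ only if both have weight $-1$. This would require $\sigma=-3$. Hence $k=0$.

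So each $x\in\A'$ equals $\hat xe$ for a unique $\hat x\in\RR$, and $\widehat{\delta x}=[\delta,\hat x]$. For $x\in\A'$ put $t(a,b,x)=g(\hat xa,b)$. This is symmetric in $a$ and $b$. If also $b\in\A'$, it equals $g(a,\hat x\hat be)$, which is symmetric in $b$ and $x$. Extend $t$ to a symmetric trilinear form on $\A$ by letting it vanish on a complement of $\A'$ chosen inside $\A_{-1}$. Define a product by $g(ab,c)=t(a,b,c)$.

This product is commutative and graded, $g$ is invariant for it, and $xa=\hat xa$ for $x\in\A'$. In particular $e$ is a unit, $a\circ b=a\,Eb$, and
\begin{equation}\label{partial}
a(xy)=x(ay)\,,\qquad\delta(xa)=(\delta x)a+x\,\delta a\qquad(x,y\in\A',\ a\in\A)\,.
\end{equation}

\emph{Step 3: associativity.} We must show that $g(ab,cy)$ is symmetric in four homogeneous arguments of total weight $\sigma$. If two of them lie in $\A'$, say $c$ and $y$, then all three pairings equal $g(\hat c\hat ya,b)$.

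Otherwise we may assume that $a,b,c$ have weight $-1$. Then $y$ has weight $\sigma+3\notin\{0,-1\}$, so $y=\delta x$ with $x\in\A'$. Apply $R_{\hat xc}=\hat xR_c+[L_c,\hat x]$ to $b$. This gives
\[
b\,E(xc)-x(b\,Ec)=c\,E(xb)-x(c\,Eb)\,.
\]
By \eqref{partial}, the left side is $b(yc)$ and the right side is $c(yb)$. Hence $g(ab,cy)=g(ac,by)$, and permuting $a,b,c$ finishes the step.

\emph{Step 4: $\delta$ is a derivation.} Put $\Delta(a,b)=\delta(ab)-a\,\delta b-b\,\delta a$. By \eqref{partial}, $\Delta$ vanishes if either argument lies in $\A'$, and $y\Delta(a,b)=\Delta(ya,b)$ for $y\in\A'$. Let $a,b\in\A_{-1}$, so that $\Delta(a,b)\in\A_{-2}$. For $y\in\A_{\sigma+2}$, both $y$ and $ya$ lie in $\A'$ by \eqref{good}. Therefore $g(\Delta(a,b),y)=g(\Delta(ya,b),e)=0$, and $\Delta=0$.
\end{proof}

For a single Jordan block, condition (iii) can be solved completely. On $\CC[z]/\langle z^N\rangle$ define, for integers $m\ge1$ and $n\ge2$,
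\begin{gather*}
z^i\star z^j=\frac jm\,z^{i+j+m}\,,\qquad z^i\bullet z^j=\frac{j(j+m)}{(i+2m)(i+j+2m)}\,z^{i+j+m}\,,\\
z^i\diamond z^j=\Big(1-\frac jn\Big)\big([i=2n]-[i+j=2n]\big)\,z^{i+j-n}\,.
\end{gather*}
Here a bracketed equation stands for $1$ if it holds and for $0$ otherwise.

\begin{thm}\label{list}
Consider a $\B$-algebra with $N\ge2$ in which $\circ_1$ has a right identity and some $R^1_a$ is a single Jordan block. Then $\A=\CC[z]/\langle z^N\rangle$, and one of the following holds.
\begin{itemize}
\item[(a)] The derivation $\delta$ is nilpotent, and $\circ_\beta=v_\beta\circ_1$ with arbitrary $v_\beta\in\ker\delta$.
\item[(b)] For a suitable generator, $z^i\circ_1z^j=(1+\kappa j)z^{i+j}$ with $\kappa\ne0,-1$. After multiples of $\circ_1$ are subtracted, $\circ_2,\ldots,\circ_D$ are arbitrary elements of a single space from the table below.
\end{itemize}
\[
\begin{array}{l|l|l}
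\kappa&N&\text{space of products}\\ \hline
1/m&N\le2m+1&\text{the span of $\star$ and $\bullet$}\\
1/m&N=2m+2&\text{any line in this span}\\
1/m&N=2m+3&\text{the line of $\star$, or of }2m(m+1){\star}-(11m^2+11m+2){\bullet}\\
1/m&N\ge2m+4&\text{the line of $\star$}\\
-1/n&N\ge2n+1&\text{the line of $\diamond$}\\
\multicolumn{2}{l|}{\text{all other cases}}&0
\end{array}
\]
\end{thm}

\begin{proof}
The algebra $\RR$ is generated by the Jordan block. By Theorem B(b), $\A=\CC[z]/\langle z^N\rangle$ and $E\A$ generates $\A$. Write $\delta z=\kappa z+O(z^2)$. Then $\kappa\ne-1$, since otherwise $E\A\subset\CC+z^2\A$.

If $\kappa=0$, then $\delta$ is nilpotent, (i) forces $\phi_\beta=0$, and (iii) holds for all $v_\beta\in\ker\delta$. If $\kappa\ne0$, choose $z$ with $\delta z=\kappa z$. Then $\ker\delta=\CC$, and we take $v_\beta=0$. By (i), a non-zero $\phi$ is homogeneous of degree $1/\kappa$, which must be an integer. The operator $\psi=E\phi$ has order at most two and kills $1$, so
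\begin{equation}\label{second}
\psi(z^j)=jz^{j-1}\psi(z)+\binom j2z^{j-2}\big(\psi(z^2)-2z\,\psi(z)\big)\qquad(j\ge2)\,.
\end{equation}

Let $\kappa=-1/n$. Then $\psi(z)=0$ and $\psi(z^2)$ is a scalar. Taking $j=N$ in \eqref{second} shows that $\psi=0$. So $\phi$ maps into $\ker E=\CC z^n$. It vanishes if $N\le2n$, and otherwise it is a multiple of $z^j\mapsto[j=2n]\,z^n$. This operator gives the product $\diamond$. Since $\phi^2=0$ and $E\phi=0$, we have $(\LL_\phi\diamond)(a,b)=-2\phi((\phi a)\,Eb)$. This is zero because $Eb$ has no term in $z^n$. So (iii) holds.

Let $\kappa=1/m$, and put $x=i/m$, $y=j/m$. By \eqref{second}, the possible $\psi$ are the combinations of $z^m(z\partial_z)$ and $z^m(z\partial_z)^2$. Hence $\phi z^j=f(y)z^{j+m}$ with
\[
f(y)=Ay+B\,\frac{y(y+1)}{2(y+2)}\,.
\]
The coefficient of $z^{i+j+m}$ in \eqref{product} is
\[
h(x,y)=(1+y)\big(f(x)-f(x+y)\big)+(2+y)f(y)=Ay+\frac{B\,y(y+1)}{(x+2)(x+y+2)}\,,
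\]
so the product is $A{\star}+B{\bullet}$. For $N\le2m+1$, Corollary \ref{graded} shows that there is no further condition.

Suppose that $N\ge2m+2$. With $a=1$, condition (iii) says that the $\phi_\beta$ commute. The commutator of the operators with $(A,B)=(1,0)$ and $(0,1)$ is
\[
z^j\mapsto-\frac{y(y+1)}{2(y+2)(y+3)}\,z^{j+2m}\,,
\]
which is non-zero on $z$. So the $\phi_\beta$ are multiples of a single $\phi$. For this $\phi$, the coefficient of $z^{i+j+2m}$ in (iii) is
\begin{multline*}
f(x)h(x+1,y)+f(y)h(x,y+1)-f(x+y+1)h(x,y)\\
=-\frac{B\,xy(y+1)}{x+2}\left\{\frac{A(x+y+4)}{2(y+2)(x+y+2)}+\frac{A+B}{(x+3)(x+y+3)}\right\}.
\end{multline*}
It must vanish whenever $i+j+2m<N$. This is automatic if $B=0$ or $N=2m+2$. For $N=2m+3$ the only condition comes from $i=j=1$, and for $B\ne0$ it gives the stated line. For $N\ge2m+4$, the pairs $(i,j)=(1,2)$ and $(2,1)$ have the same $x+y$ but different values of $(x+3)/(y+2)$. The braces vanish at both only if $A=B=0$. Hence $B=0$.
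\end{proof}

Up to scale, the pairs $(\circ_1,\star)$ are the basic examples of \cite{S}. By Corollary \ref{compare}, the product $\diamond$ lies outside Strachan's construction, and so does every combination involving $\bullet$ when $N\ge m+3$. For $m+3\le N\le2m+1$ the products $\circ_1,\star,\bullet$ are linearly independent and give a non-degenerate three-dimensional bracket. By Lemma \ref{shift}, for $\kappa>0$ the table also covers inhomogeneous brackets.

The table describes brackets up to linear changes of variable. Non-linear changes may identify some entries, and for $D=2$ some will appear, in flat coordinates, in \cite{FLS}.

\section{Right multiplications and multi-dimensional Hamiltonian structures}

We now drop the right identity. Zelmanov \cite{Z} proved that a simple complex Novikov algebra is one-dimensional. The next theorem shows how much of this survives for $D\ge2$. An ideal of a $\B$-algebra is a subspace that is an ideal for every product. Each non-zero subspace $V$ of the algebra $W$ of Example \ref{W} is a simple subalgebra, which we denote by $W(V)$.

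\begin{thm}\label{structure}
Let $\A$ be any $\B$-algebra.
\begin{itemize}
\item[(a)] There are distinct homomorphisms $\chi_j:\A\to W$, one of which may be zero, and positive integers $n_j$ such that
\[
\det(t-R^p_a)=\prod_j\big(t-p\cdot\chi_j(a)\big)^{n_j}\,.
\]
\item[(b)] The map $\A\to\bigoplus_j\chi_j(\A)$ is surjective.
\item[(c)] If $\dim\chi_j(\A)\ge2$, then $\A$ has a direct summand of dimension $n_j$ on which $R^p_a$ has the single eigenvalue $p\cdot\chi_j(a)$.
\item[(d)] If $\A$ is simple, then either $\A\cong W(V)$ for some $V$, or every $R^p_a$ is nilpotent.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $F$ be the algebraic closure of $\CC(p_1,\ldots,p_D)$, and extend $\partial=\partial/\partial p_\alpha$ to $F$. The $R^p_a$ commute, so over $F$ we can write $R^p_a=GT_aG^{-1}$ with all $T_a$ block diagonal and upper triangular. The $j$-th block has a single eigenvalue $\xi_j(a)$, and the linear forms $\xi_j$ are distinct.

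Put $Y=G^{-1}\partial G$. Then $R^\alpha_c=\partial R^p_c=G(\partial T_c+[Y,T_c])G^{-1}$, and \eqref{ops} becomes
\[
T_{a\circ_\alpha c}-(\partial T_c)\,T_a=[G^{-1}L^\alpha_aG+YT_a,\,T_c]\,.
\]
The diagonal blocks of the right side have zero trace. Hence
\begin{equation}\label{char}
\xi_j(a\circ_\alpha c)=\xi_j(a)\,\partial\xi_j(c)\,.
\end{equation}
If $\xi_j\ne0$, this makes $\partial\xi_j(c)$ an eigenvalue of the complex matrix $R^\alpha_c$. So in all cases it is a complex number $\chi^\alpha_j(c)$. Thus $\xi_j(c)-p\cdot\chi_j(c)$ is constant, and the characteristic polynomial at $p=0$ shows that it is zero. Now \eqref{char} says that $\chi_j$ is a homomorphism.

(b) The components of $\chi_j$ lie in the joint eigenspace of the transposes of the $R^\alpha_c$ with eigenvalues $\chi^\alpha_j(c)$. Distinct joint eigenspaces are linearly independent.

(c) Let $\Pi(p)$ be the projector onto the joint generalized eigenspace of the $R^p_a$ with eigenvalues $p\cdot\chi_j(a)$. It is holomorphic in $p$ except where $p$ annihilates $(\chi_j-\chi_k)(\A)$ for some $k\ne j$. By (b) each of these spaces contains $\chi_j(\A)$, so the exceptional set has codimension at least two. By Hartogs' theorem $\Pi$ is entire. It is homogeneous of degree zero, hence constant. For generic $p$ it is an idempotent of the unital algebra generated by the $R^p_a$, so it commutes with all $R^p_a$ and $L^p_a$. Its image and kernel are therefore ideals.

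(d) A non-zero homomorphism $\chi_j$ of a simple algebra is injective.
\end{proof}

The second alternative in (d) is impossible for $D=1$. It occurs for every $D\ge2$.

\begin{example}\label{simple}
Let $(U,\Omega)$ be a non-zero symplectic space, and let $S\in\mathfrak{sp}(U)$ be invertible. On $\A=U\oplus\CC^2$ define, for $p\in\CC^2$,
\[
a\circ_pb=\Omega(a,b)\,p\,,\qquad x\circ_pb=\det(p,x)\,Sb\qquad(a,b\in U,\ x\in\CC^2)\,,
\]
and let right multiplication by elements of $\CC^2$ be zero. For $D>2$ let the other products vanish.

For $a,b,c\in U$ we have $(a\circ_pb)\circ_pc=0$, while $(x\circ_pb)\circ_pc=\det(p,x)\,\Omega(Sb,c)\,p$ is symmetric in $b$ and $c$. So $C=0$. Next, $M$ vanishes unless its last argument $c$ lies in $U$. For $x,y\in\CC^2$,
\begin{align*}
M_{pq}(a,b,c)&=\Omega(a,b)\big(\det(q,p)+\det(p,q)\big)Sc=0\,,\\
M_{pq}(x,b,c)&=\det(p,x)\big(\Omega(Sb,c)+\Omega(b,Sc)\big)q=0\,,\\
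M_{pq}(x,y,c)&=\det(p,x)\det(q,y)\big(S^2c-S^2c\big)=0\,.
\end{align*}
So $\A$ is a $\B$-algebra.

Let an ideal contain $b+x\ne0$. If $b\ne0$, left multiplication by $U$ shows that it contains $\CC^2$. In either case it contains a non-zero element of $\CC^2$, hence $SU=U$, hence everything. So $\A$ is simple, and $(R^p_a)^3=0$ for every $a\in\A$.

The subspace $\CC^2$ consists of the elements whose right multiplications vanish, and its left multiplications are the multiples of $S\oplus0$. So the spectrum of $S$, up to scale, is an invariant of $\A$. This gives continuous families of simple $\B$-algebras for every even $N\ge6$.
\end{example}

The algebras $W(V)$ also occur in the classification of simple Lie pseudoalgebras \cite{BDK}. Those of Example \ref{simple} do not, because ideals there may be defined by differential constraints, and the gradients in $\CC^2$ form such an ideal.

\section{Conclusion}

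Under any of the hypotheses of Theorem B, a homogeneous linear bracket in any dimension is determined by one commutative algebra with a derivation and by the data $(v_\beta,\phi_\beta)$. In \cite{S} it was proposed to extend the construction by using pencils of commutative algebras. Under these hypotheses, Theorem A already contains every bracket that such an extension could produce.

This is not a classification of all linear brackets. Condition (iii), like \eqref{Scond}, is quadratic, and we have solved it in full only in Corollary \ref{graded} and Theorem \ref{list}. Algebras with a right identity to which Theorem B does not apply are in general described only by Proposition \ref{reduction}. Without a right identity, Theorem \ref{structure} still holds, but Example \ref{simple} shows that even the simple algebras remain to be classified.

\begin{thebibliography}{99}

\bibitem{BDK} B. Bakalov, A. D'Andrea and V.G. Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. 162 (2001), 1--140.

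\bibitem{BN} A.A. Balinskii and S.P. Novikov, \emph{Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras}, Soviet Math. Dokl. 32 (1985), 228--231.

\bibitem{BD} Y. Bruned and V. Dotsenko, \emph{Novikov algebras and multi-indices in regularity structures}, arXiv:2311.09091.

\bibitem{DH} X. Dong and Y. Hong, \emph{On quadratic Novikov algebras}, arXiv:2504.09044.

\bibitem{DN} B.A. Dubrovin and S.P. Novikov, \emph{On Poisson brackets of hydrodynamic type}, Soviet Math. Dokl. 30 (1984), 651--654.

\bibitem{FLS} E.V. Ferapontov, P. Lorenzoni and A. Savoldi, \emph{Hamiltonian operators of Dubrovin-Novikov type in 2D}, Lett. Math. Phys. 105 (2015), 341--377; arXiv:1312.0475.

\bibitem{Fil} V.T. Filippov, \emph{A class of simple nonassociative algebras}, Mat. Zametki 45 (1989), 101--105.

\bibitem{GD} I.M. Gelfand and I.Ya. Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. 13 (1979), 248--262.

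\bibitem{H} Y. Hong, \emph{A class of Lie conformal superalgebras in higher dimensions}, arXiv:1407.8240.

\bibitem{M} O.I. Mokhov, \emph{Dubrovin-Novikov type Poisson brackets (DN-brackets)}, Funct. Anal. Appl. 22 (1988), 336--338.

\bibitem{M2} O.I. Mokhov, \emph{The classification of nonsingular multidimensional Dubrovin-Novikov brackets}, Funct. Anal. Appl. 42 (2008), 33--44; arXiv:math/0611785.

\bibitem{M3} O.I. Mokhov, \emph{Compatible Dubrovin-Novikov Hamiltonian operators, Lie derivative and integrable systems of hydrodynamic type}, arXiv:math/0201281.

\bibitem{O} J.M. Osborn, \emph{Simple Novikov algebras with an idempotent}, Comm. Algebra 20 (1992), 2729--2753.

\bibitem{PY} D. Panyushev and O. Yakimova, \emph{Near-derivations and their applications to Lie algebras}, arXiv:2603.29447.

\bibitem{PZ} A. Pozhidaev and V. Zhelyabin, \emph{Simple and semisimple finite-dimensional Novikov algebras and their automorphisms}, J. Algebra 689, 1--26; doi:10.1016/j.jalgebra.2025.09.017.

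\bibitem{Sav} A. Savoldi, \emph{Degenerate first-order Hamiltonian operators of hydrodynamic type in 2D}, J. Phys. A 48 (2015), 265202.

\bibitem{S} I.A.B. Strachan, \emph{A construction of multidimensional Dubrovin-Novikov brackets}, arXiv:1806.10382.

\bibitem{Str} I.A.B. Strachan, \emph{Darboux coordinates for Hamiltonian structures defined by Novikov algebras}, arXiv:1804.07073.

\bibitem{Sz} B.M. Szablikowski, \emph{Bi-Hamiltonian systems in (2+1) and higher dimensions defined by Novikov algebras}, arXiv:1906.08388.

\bibitem{WGZ} X. Wang, L. Guo and H. Zhang, \emph{General multi-Novikov algebras, multi-differential algebras and their free constructions}, arXiv:2603.16766.

\bibitem{Z} E.I. Zelmanov, \emph{On a class of local translation invariant Lie algebras}, Soviet Math. Dokl. 35 (1987), 216--218.

\end{thebibliography}

\end{document}
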